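\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Clusters around topologically nontrivial critical points]
{Sign-changing solutions and clusters around\\ topologically nontrivial
critical points of the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
$$-\e^2\Delta v+V(x)v=f(v)\quad\hbox{in }\R^N,$$
where $V$ is a uniformly positive $C^1$ potential and $f$ is an odd
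nonlinearity of Berestycki--Lions type. Without symmetry, sign-changing
clusters with at most six peaks are known to exist at minima and at
nondegenerate saddle points of $V$. We prove that every isolated critical
point with a nontrivial critical group mod $2$ carries an unbounded number of
sign-changing solutions as $\e\to0$. The point may be a minimum, a maximum or
a saddle of any degeneracy, and the ground state need not be unique or
nondegenerate. For generic $f$ the solutions are clusters with prescribed
numbers of positive and negative peaks. At a saddle point these numbers are
arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the singularly perturbed problem
\begin{equation}\label{eq}
-\e^2\Delta v+V(x)v=f(v),\qquad v\in H^1(\R^N),
\end{equation}
where $N\ge2$ and $\e>0$ is small. Its solutions describe the standing waves
of a nonlinear Schr\"odinger equation in the semiclassical regime.

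Solutions with one spike are well understood. Floer and Weinstein \cite{FW}
found them at nondegenerate critical points of $V$, and del Pino and Felmer
\cite{DF} at topologically nontrivial ones. It was later shown that the
conditions of Berestycki and Lions on $f$, which are nearly necessary, are
enough (\cite{BJ}, \cite{DPR}, \cite{BT1}).

Much less is known about \emph{clusters}, in which several interacting peaks
collapse to one point. Kang and Wei \cite{KW} constructed positive clusters at
a local maximum and excluded them at a nondegenerate minimum. Byeon and Tanaka
\cite{BT2} obtained the existence part without a nondegeneracy assumption on
the ground state. At a minimum there are solutions with one peak of each sign
(\cite{AS}, \cite{BCW}) and, by a theorem of D'Aprile and Pistoia \cite{DP},
sign-changing clusters with up to six peaks. For a power nonlinearity, Chen
and Wang \cite{CW} found an unbounded number of sign-changing solutions in a
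potential well, without prescribing their shape. D'Aprile and Ruiz \cite{DR}
asked which other critical points generate clusters, and showed that
nondegenerate saddle points do. Their theorem requires a unique nondegenerate
ground state. In the sign-changing case it allows at most six peaks, with a
further restriction when $D^2V$ has only one positive eigenvalue.

Here we treat minima, maxima and degenerate saddle points together, with no
bound on the energy. We assume:
\begin{enumerate}
\item[(f1)] $f\in C^1(\R)$ is odd and $f'(0)=0$;
\item[(f2)] $|f(t)|\le C(1+|t|^{p-1})$ for some $p>2$, with
$p<\frac{2N}{N-2}$ if $N\ge3$;
\item[(f3)] $F(t_0)>t_0^2/2$ for some $t_0>0$, where $F(t)=\int_0^tf$.
\end{enumerate}
The limiting problem and its energy are
\begin{equation}\label{lim}
-\Delta\phi+\phi=f(\phi),\quad\phi\in H^1(\R^N),\qquad
I(\phi)=\frac12\int(|\nabla\phi|^2+\phi^2)-\int F(\phi).
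\end{equation}
By \cite{BL}, \cite{BGK} there are nontrivial solutions of least energy $E>0$,
called \emph{ground states}. All subcritical powers satisfy (f1)--(f3), and so
do nonlinearities for which \eqref{lim} has several positive radial solutions
(\cite{DDG}). On the potential we assume:
\begin{enumerate}
\item[(V1)] $V\in C^1(\R^N)$ and $\inf V>0$;
\item[(V2)] $P_0$ is an isolated critical point of $V$, normalized by
$V(P_0)=1$, and for some $q$ the critical group
$C_q=H_q(\{V\le1\},\{V\le1\}\setminus\{P_0\};\Z_2)$ is not zero.
\end{enumerate}
The last condition holds whenever $\nabla V$ has nonzero index at $P_0$. We
say that $P_0$ is a \emph{saddle point} if $C_q\neq0$ for some
$1\le q\le N-1$. Under (V2), $P_0$ is a saddle point, a local minimum ($q=0$)
or a local maximum ($q=N$). A pair of integers $h\ge1$, $k\ge0$ will be called
\emph{admissible} in the following cases:
\begin{itemize}
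\item $P_0$ is a saddle point, and $h,k$ are arbitrary;
\item $P_0$ is a local minimum, and $h-k\in\{0,1\}$;
\item $P_0$ is a local maximum, and either $k=0$ or $h$ is a power of $2$
larger than $17^Nk$.
\end{itemize}

\begin{theorem}\label{th1}
Assume (f1)--(f3) and (V1)--(V2). Let $(h,k)$ be admissible and $\ell=h+k$.
For all small $\e>0$, \eqref{eq} has a solution $v_\e$, which is positive if
$k=0$ and changes sign if $k\ge1$, with the following properties.
\begin{enumerate}
\item[\rm(i)] As $\e\to0$,
$\e^{-N}\int\big(\frac{\e^2}2|\nabla v_\e|^2+\frac12Vv_\e^2-F(v_\e)\big)
\to\ell E$.
\item[\rm(ii)] Every sequence $\e\to0$ has a subsequence along which
$$v_\e(x)=\sum_{j=1}^m\phi_j\Big(\frac{x-P_j^\e}{\e}\Big)+o(1)
\quad\hbox{uniformly in }\R^N,$$
where the $\phi_j$ are nontrivial solutions of \eqref{lim},
$\sum_jI(\phi_j)=\ell E$, $P_j^\e\to P_0$, and
$|P_i^\e-P_j^\e|/\e\to\infty$ for $i\ne j$.
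\end{enumerate}
In particular, the number of sign-changing solutions concentrating at $P_0$
tends to infinity as $\e\to0$.
\end{theorem}

We call $v_\e$ an \emph{$(h,k)$-cluster} if the profiles in (ii) are always
$h$ positive and $k$ negative ground states. The only possible obstruction is
that some of the peaks hold together without the help of $V$. We say that a
sequence of solutions of \eqref{lim} \emph{splits} if, up to an error tending
to zero in $L^2$, it is a sum of two or more ground states whose mutual
distances diverge.

\begin{theorem}\label{th2}
The solution $v_\e$ of Theorem \ref{th1} is an $(h,k)$-cluster under either of
the following conditions:
\begin{enumerate}
\item[\rm(a)] no sequence of solutions of \eqref{lim} splits into at most $h$
positive and at most $k$ negative ground states;
\item[\rm(b)] $\ell E$ is not the sum of the energies of fewer than $\ell$
solutions of \eqref{lim}.
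\end{enumerate}
Condition {\rm(a)} always holds if $k=0$. Condition {\rm(b)} holds for all
$\ell$ at once if $f$ is smooth and generic, in the sense of Proposition
\ref{generic}.
\end{theorem}

Thus, for generic $f$, every saddle point generates clusters with any numbers
of positive and negative peaks, every minimum generates sign-changing clusters
with any number $\ell\ge2$ of peaks, and every maximum generates sign-changing
clusters with arbitrarily many peaks.

Some comments on the scope of these results are in order. The topological
hypothesis cannot be dropped. For
$V=1+\frac14\arctan(x_1^3+x_2^2+\dots+x_N^2)$ the identity
$\int v^2\partial_1V=0$ excludes all nontrivial solutions. By \cite{KW}, some
restriction on $(h,k)$ is needed at a minimum, but we do not claim that our
ranges at extrema are optimal. Finally, the bound $\ell\le6$ in \cite{DP},
\cite{DR} serves to exclude configurations of peaks which are balanced at
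leading order. Seven peaks can be balanced in this sense, and large balanced
configurations do produce solutions of \eqref{lim} (\cite{MPW}). We do not
decide whether (a) or (b) holds for a given power when $k\ge1$ and $\ell\ge7$.
Theorem \ref{th1} does not depend on the answer.

The proofs use no Lyapunov--Schmidt reduction of \eqref{eq}. They rest on a
linking in the whole function space whose upper and lower levels both tend to
$\ell E$. This gives a gradient flow line that loses almost no energy. Away
from the critical points of $V$ the gradient is at least of order $\e$, so
such a line stays near $P_0$ and accumulates at a solution. Gradient bounds of
this kind go back to \cite{DF}; see also \cite{ZZ}. Section 2 reduces the
linking to a question about configurations of points, which is solved in
Section 3. At a saddle point the main observation is that a class in $C_q$ and
its dual both have arbitrarily many disjoint representatives. At a maximum we
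use the binary systems of circles known from the cohomology of braid groups
(see \cite{Fu}). Similar binary trees were recently used by X.~Zhang \cite{Z},
following Karasev and Volovikov, to find positive solutions with many peaks
near infinity. The analytic estimates are in Appendices A and B, and the
genericity of (b) is proved in Appendix C.

\medskip
\noindent{\bf NOTATION}: $\|\cdot\|$ and $\|\cdot\|_s$ are the norms of
$H^1(\R^N)$ and $L^s(\R^N)$, and $u^\pm=\max\{\pm u,0\}$. The letters $c,C$
stand for positive constants which may change from line to line. Homology and
cohomology have coefficients in $\Z_2$. We put $\tau_i=1$ for $i\le h$ and
$\tau_i=-1$ for $h<i\le\ell$.

\section{The reduction to configurations: outline of the proof}

Let $P_0=0$. Fix $r>0$ such that in $\overline B_{3r}$ we have
$|V-1|\le\frac1{10}$ and $0$ is the only critical point. If $0$ is a local
extremum, it is strict, and we also require $V\ne1$ in
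$\overline B_{3r}\setminus\{0\}$.

We begin with the equation $-\Delta\phi+a\phi=f(\phi)$. By the Pohozaev
identity the energy of a solution equals $\frac1N\|\nabla\phi\|_2^2$.

\begin{lemma}\label{bound}
Let $\frac12\le a\le2$, and let $\phi\in H^1(\R^N)$ be a nontrivial solution
of $-\Delta\phi+a\phi=f(\phi)$ with $\|\nabla\phi\|_2\le A$. Then
$\|\phi\|\le C\|\nabla\phi\|_2$ and $\|\phi\|_\infty\le C$. The constant
depends only on $N$, $A$, $f|_{[-1,1]}$ and the constants in (f2).
\end{lemma}

\begin{proof}
Take $\vartheta<\frac12$ with $|f(t)|\le|t|/4$ for $|t|\le2\vartheta$. Testing
with $\operatorname{sgn}(\phi)\min\{|\phi|,(2\vartheta-|\phi|)^+\}$ gives
$\int_{|\phi|\le\vartheta}\phi^2\le4\|\nabla\phi\|_2^2$. The $W^{1,1}$ Sobolev
inequality for $\min\{\phi^2,\vartheta^2\}$ then gives
$|\{|\phi|>\vartheta\}|^{1-1/N}\le C\|\nabla\phi\|_2^2$. The Poincar\'e
inequality for $(|\phi|-\vartheta)^+$ yields the first bound, and the
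subcritical bootstrap yields the second.
\end{proof}

We may therefore make $f$ constant for large $t>0$, keeping it odd and $C^1$,
without changing the solutions of \eqref{lim} with energy at most $\ell E$. By
(ii), the solutions of Theorem \ref{th1} will not see this change. So, except
in Appendix C, \emph{we assume that $f$ and $f'$ are bounded}.

Put $u(x)=v(\e x)$. We look for critical points of
$$I_\e(u)=\frac12\|u\|_\e^2-\int F(u),\qquad
\|u\|_\e^2=\int\big(|\nabla u|^2+V(\e x)u^2\big),$$
in the Hilbert space $H_\e$ defined by this norm. The gradient $\nabla I_\e$
is Lipschitz, uniformly in $\e$. We denote by $\Phi_t$ the flow of
$-\nabla I_\e$.

Let $\fm(t)=\max_{|s|\le|t|}|f'(s)|$ and $V_*=\min\{\inf V,\frac12\}$. For
every $\sigma>0$ we have $\fm(t)\le\sigma+C_\sigma|t|^{1/N}$. By the H\"older
and Sobolev inequalities there is $\mu_0>0$ such that, for any measurable set
$A$,
\begin{equation}\label{small}
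\int_A\fm(v)z^2\le\frac1{16}\int\big(|\nabla z|^2+V_*z^2\big)
\qquad\hbox{whenever }\|v\|_{L^2(A)}\le4\mu_0.
\end{equation}
In particular $\|\phi\|_2>4\mu_0$ for every $\phi$ as in Lemma \ref{bound}.

We use three known facts on \eqref{lim}. Ground states have constant sign
\cite{BJM}. Positive solutions are radially decreasing about a point
\cite{LN}. Finally, by \cite{JT},
\begin{equation}\label{JT}
I(u)\ge E\quad\hbox{if }u\ne0\hbox{ and }
\mathcal P(u):=NI(u)-\|\nabla u\|_2^2=0 .
\end{equation}
Let $\cS$ be the set of positive radial ground states. By Lemma \ref{bound}
and radial monotonicity they tend to zero at infinity uniformly. Hence
$w+|\nabla w|\le Ce^{-3|x|/4}$ for all $w\in\cS$, and $\cS$ is compact in
$H^1$. We measure the distance from an $(h,k)$-cluster by the Lipschitz
function
$$D(u)=\inf\bigg\{\Big\|u-\sum_{i=1}^\ell\tau_iw_i(\cdot-y_i)\Big\|_2
+\sum_{i\ne j}\frac1{|y_i-y_j|}\ :\ w_i\in\cS,\ y_i\in\R^N\bigg\}.$$

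Next we fix the topological language. A \emph{barrier} of codimension $n$ in a
space $X$ is a closed set $\Sigma$ together with a class
$\omega\in H^n(X,X\setminus\Sigma)$. A closed submanifold with its Thom class
is an example. A \emph{family} of dimension $n$ is a continuous map
$\gamma:K\to X$, where $(K,K_0)$ is a compact pair and $U=K\setminus K_0$ is an
$n$-manifold. If $\gamma(K_0)\cap\Sigma=\emptyset$, we let
$\gamma\cdot\Sigma\in\Z_2$ be the value of $\gamma^*\omega$ on the fundamental
class in $H_n(U,U\setminus\gamma^{-1}(\Sigma))$. This number is invariant under
homotopies which keep $K_0$ away from $\Sigma$, and it vanishes if $\gamma$
misses $\Sigma$.

For $\delta>0$ let $\Omega_\delta=\{x\in B_r:V(x)<1+\delta\}$. Let $\cC$ be the
manifold of configurations of distinct points
$P_1,\dots,P_\ell\in\Omega_\delta$ with signs $\tau_i$, modulo permutations of
points of the same sign. We write $d_+$ for the least distance between two
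points of the same sign, and $d_-$ for the least distance between two points
of opposite sign. The value is $+\infty$ if there is no such pair.

We say that $(h,k)$ is \emph{linked} if there is $\delta>0$ with the following
property. For every $g\in(0,\delta)$ there are $\rho>0$, a barrier $\Sigma$ in
$\cC$ and, for all small $\eta>0$, a family $\gamma:K\to\cC$ such that:
\begin{enumerate}
\item[(P1)] on $\Sigma$ we have $|P_i|\le r/2$ and $V(P_i)\ge1-g$ for all $i$,
and $d_+\ge\min\{2d_-,\rho\}$;
\item[(P2)] on $\gamma(K)$ we have $|P_i|\le r/2$ and $V(P_i)\le1+g$ for all
$i$, $d_+\ge\eta$ and $d_-\ge\min\{8d_+,\rho\}$; at each point of
$\gamma(K_0)$, either $d_+=\eta$ or $\min_iV(P_i)\le1-\delta$;
\item[(P3)] $\gamma\cdot\Sigma=1$.
\end{enumerate}
For $\eta<\rho/8$, (P1) and (P2) imply $\gamma(K_0)\cap\Sigma=\emptyset$. The
conditions on the distances say that, whenever the peaks interact, repulsion
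prevails on $\Sigma$ and attraction prevails on $\gamma(K)$.

The next two propositions are proved in Appendices A and B respectively.

\begin{proposition}\label{orbit}
If $(h,k)$ is linked, then for small $\e$ there are functions $u^0_\e\in H_\e$,
supported in $B_{r/\e}$ and with bounded norms, such that
\begin{equation}\label{gap}
D(u_\e^0)\to0,\qquad
\sup_{t\ge0}|I_\e(\Phi_tu^0_\e)-\ell E|\to0\qquad\hbox{as }\e\to0 .
\end{equation}
\end{proposition}

\begin{proposition}\label{confine}
Let $u_\e^0$ be as above, and let $\cO_\e$ be the closure of
$\{\Phi_tu_\e^0:t\ge0\}$. Then $\sup_{\cO_\e}\|\nabla I_\e\|_\e\to0$, and for
small $\e$ the set $\cO_\e$ contains a critical point $u_\e$ of $I_\e$.
Moreover, if $\e_n\to0$ and $u_n\in\cO_{\e_n}$, then along a subsequence
\begin{equation}\label{dec}
\Big\|u_n-\sum_{j=1}^m\phi_j(\cdot-x_{j,n})\Big\|\to0,\qquad
|x_{i,n}-x_{j,n}|\to\infty\quad(i\ne j),
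\end{equation}
where $\e_nx_{j,n}\to0$ and the $\phi_j$ are nontrivial solutions of
\eqref{lim} with $\sum_jI(\phi_j)=\ell E$.
\end{proposition}

\section{Three linking arguments: proof of Theorem \ref{th1} and Theorem
\ref{th2}}

We show that every admissible pair is linked.

\subsection{I case: a saddle point}

Let $C_q\ne0$ with $1\le q\le N-1$. Take a smooth vector field $Y$ on $B_{3r}$
with $Y(0)=0$ and $Y\cdot\nabla V<0$ elsewhere. It is obtained from a partition
of unity on $B_{3r}\setminus\{0\}$, after multiplication by a positive function
which vanishes fast enough at $0$. By \cite{CE} the invariant set $\{0\}$ has
an isolating block $B\subset B_{r/2}$. This is a compact $N$-manifold whose
boundary is the union of an exit set $B^-$ and an entrance set $B^+$, two
manifolds with common boundary. The forward and backward exit times
$T^-,T^+:B\to[0,\infty]$ are continuous, and $T^\pm$ vanishes exactly on
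$B^\pm$. Moreover $H_q(B,B^-)\cong C_q$ (see \cite{CG}). Choose
$$z\in H_q(B,B^-),\qquad\omega_0\in H^q(B,B^-),\qquad
\langle\omega_0,z\rangle=1 .$$

The stable set $W^s=\{T^-=\infty\}$ and the unstable set $W^u=\{T^+=\infty\}$
are compact. We have $V>1$ on $W^s\setminus\{0\}$ and $V<1$ on
$W^u\setminus\{0\}$. Fix $\delta>0$ with $|V-1|\ge2\delta$ on
$(W^s\cup W^u)\cap\partial B$. As $T\to\infty$ the sets $N^s=\{T^-\ge T\}$ and
$N^u=\{T^+\ge T\}$ shrink to $W^s$ and $W^u$. Given $g$, we take $T$ so large
that
\begin{equation}\label{Ns}
\begin{aligned}
&V\ge1-g\ \hbox{ on }N^s,&\qquad&V>1+\delta\ \hbox{ on }N^s\cap\partial B,\\
&V\le1+g\ \hbox{ on }N^u,&&V<1-\delta\ \hbox{ on }N^u\cap\partial B.
\end{aligned}
\end{equation}
The flow carries $W^s$, and hence a neighbourhood of it, into a small ball
about $0$ in a fixed time. The backward flow does the same for $W^u$. So we
may also assume that the inclusions of $N^s$ and $N^u$ in $B$ are
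null-homotopic.

\smallskip\noindent{\it Disjoint copies of $\omega_0$.} The sets
$$S_i=\{T+2i\le T^-\le T+2i+1\},\qquad i=1,\dots,\ell,$$
are disjoint and compact. The complement of $S_i$ in $B$ is the disjoint union
of two open sets: $O=\{T^-<T+2i\}$, which deformation retracts onto $B^-$, and
a set $O'\subset N^s$. Consider the exact sequence of the triple
$(B,O\cup O',O)$:
$$H^q(B,B\setminus S_i)\longrightarrow H^q(B,O)\longrightarrow H^q(O').$$
The last map factors through $H^q(B)\to H^q(O')$, which is zero because
$q\ge1$. Hence $\omega_0$ comes from a class
$\omega_i\in H^q(B,B\setminus S_i)$. By \eqref{Ns}, $S_i\cap\Omega_\delta$ lies
in the interior of $B$. By excision, $\omega_i$ makes it a barrier in
$\Omega_\delta$.

\smallskip\noindent{\it Disjoint copies of $z$.} By Lefschetz duality,
$z=\omega'\cap[B]$ with $\omega'\in H^{N-q}(B,B^+)$. Since $N-q\ge1$, the same
argument applies to the reversed flow. It shows that $\omega'$ comes from
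$H^{N-q}(B,B\setminus S_j')$, where $S_j'=\{T+2j\le T^+\le T+2j+1\}$ and
$j=1,2$. Let $O_1,O_2\subset N^u$ be open neighbourhoods of $S_1',S_2'$ in $B$
with disjoint closures. Taking the cap product with $[B]$, we see that $z$
comes from $H_q(O_j,O_j\cap\partial B)$; note that
$O_j\cap\partial B\subset B^-$. By Thom's theorem, every relative homology
class mod $2$ is the image of the fundamental class of a compact manifold with
boundary (see \cite{CF}). So $z$ is represented by maps
$$z_j:(M_j,\partial M_j)\to(O_j,O_j\cap\partial B),\qquad j=1,2,$$
and $z_j\cdot S_i=\langle\omega_0,z\rangle=1$ for all $i,j$.

\smallskip\noindent{\it The linking.} Let $\Sigma$ consist of the
configurations with one point of sign $\tau_i$ in each $S_i$. A neighbourhood
of $\Sigma$ in $\cC$ is a product of disjoint open sets, and we take
$\omega=\omega_1\times\dots\times\omega_\ell$. Let $K$ consist of the pairs
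formed by an $h$-element subset of $M_1$ and a $k$-element subset of $M_2$,
such that any two points of the same subset have images at distance at least
$\eta$. Let $\gamma$ be induced by $z_1$ for the positive points and by $z_2$
for the negative ones. Let $K_0$ be the part of $K$ where $d_+=\eta$ or some
point lies in $\partial M_1\cup\partial M_2$.

By disjointness, $d_+\ge\rho$ on $\Sigma$ and $d_-\ge\rho$ on $\gamma(K)$, for
some $\rho>0$ independent of $\eta$. Together with \eqref{Ns}, this gives (P1)
and (P2). For small $\eta$, near $\gamma^{-1}(\Sigma)$ the map $\gamma$ is the
product of the restrictions of $z_1$ (for $i\le h$) and $z_2$ (for $i>h$) to
neighbourhoods of the preimages of $S_i$. Hence
$$\gamma\cdot\Sigma=\prod_{i\le h}(z_1\cdot S_i)\prod_{i>h}(z_2\cdot S_i)=1 .$$

\subsection{II case: a local minimum}

Choose $\delta$ so that $\Omega_\delta\subset B_{r/2}$. Let $\Sigma$ consist of
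the configurations which lie on a line parallel to ${\bf e}_1$ and whose
signs, read in the direction ${\bf e}_1$, are $+,-,+,\dots$ This is a closed
submanifold of $\cC$ of codimension $(N-1)(\ell-1)$. On it $d_+\ge2d_-$, so
(P1) holds.

Write $\ell=2n+1$ or $\ell=2n+2$, and take $\rho$ so small that
$\ell\rho\le r/2$ and $V\le1+g$ in $\overline B_{\ell\rho}$. Consider the
configurations made of
\begin{itemize}
\item a point of sign $(-1)^n$ at the origin;
\item two points of sign $(-1)^{n-j}$ on $\partial B_{j\rho}$, for each
$j=1,\dots,n$;
\item if $\ell$ is even, a negative point on $\partial B_{(n+1)\rho}$.
\end{itemize}
They form a manifold of dimension $(N-1)(\ell-1)$ on which $d_-\ge\rho$. Let
$K$ and $K_0$ be its subsets $\{d_+\ge\eta\}$ and $\{d_+=\eta\}$, and let
$\gamma$ be the inclusion. Then (P2) holds. At a point of $K\cap\Sigma$ the
line is the first axis, each pair occupies the two poles of its sphere, and the
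last point, if present, is $(n+1)\rho\,{\bf e}_1$. So there is exactly one
intersection. It is transversal because the spheres are orthogonal to the
axis. This proves (P3).

\subsection{III case: a local maximum}

Choose $\delta$ with $V\le1-\delta$ on $\partial B_{r/2}$. We shall find a
closed submanifold $M$ of $\cC$ on which $d_-\ge8d_+$, and a compact
submanifold $\Sigma$ whose points $P_i$ are arbitrarily close to $0$, with odd
intersection number. Then (P1)--(P3) hold for small $\rho$, if $\gamma$ is the
inclusion of
$$K=M\cap\{d_+\ge\eta,\ \max_i|P_i|\le r/2\}$$
and $K_0$ is the set where one of these two inequalities is an equality. For
$k=0$ we take $M=\cC$ and let $\Sigma$ be a point.

Let now $k\ge1$ and $h=2^s>17^Nk$. Let $\xi$ be the vector bundle of rank
$h-1$ over $\cC$ whose fibre is the space of real functions on the positive
points, modulo constants. The distance from the set of negative points defines
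a continuous section of $\xi$. At a zero of this section every positive point
is at distance $d_-$ from some negative point. If we had $d_+\ge d_-/8$ there,
then $h$ disjoint balls of radius $d_-/16$ would lie in a union of $k$ balls of
radius $17d_-/16$. This is impossible, so the section has no zeros on the
closed set $\{d_-\le8d_+\}$. We approximate it by a smooth section which has
the same property and is transversal to zero, and we let $M$ be its zero set.

To define $\Sigma$, attach an angle $\theta_\alpha$ to each of the $h-1$ words
$\alpha$ in the letters $\pm1$ of length $0,\dots,s-1$. For
$\beta\in\{\pm1\}^s$ put
$$P_\beta=\rho_0\sum_{j=1}^s4^{-j}\beta_j
\big(\cos\theta_{\beta_1\dots\beta_{j-1}}\,{\bf e}_1
+\sin\theta_{\beta_1\dots\beta_{j-1}}\,{\bf e}_2\big),$$
with $\rho_0$ small. These are the positive points. The negative ones are fixed
on $\partial B_{2\rho_0}$. If $\beta,\beta'$ first differ at the place $j$,
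then $|P_\beta-P_{\beta'}|/(2\rho_04^{-j})\in[\frac23,\frac43]$. So the
unordered set $\{P_\beta\}$ determines the binary tree, up to the exchange of
the two branches at each node. Therefore the torus of the angles is a
$2^{h-1}$-fold covering of a compact submanifold $\Sigma\subset\cC$ of
dimension $h-1$.

The intersection number of $M$ and $\Sigma$ is the number of zeros, mod $2$, of
any transversal section of $\xi|_\Sigma$. We use the section
$(P_\beta\cdot{\bf e}_2)_\beta$. It is the image of
$(\sin\theta_\alpha)_\alpha$ under a linear isomorphism, namely the Haar
expansion. It thus has $2^{h-1}$ nondegenerate zeros on the torus, and exactly
one on $\Sigma$.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $u_\e$ be given by Propositions \ref{orbit} and \ref{confine}, and put
$v_\e(x)=u_\e(x/\e)$. Then (i) follows from \eqref{gap}. For $u_\e$ the
convergence in \eqref{dec} is uniform. Near the points $x_{j,n}$ this follows
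from elliptic regularity, and far from them it follows from the local maximum
principle for $-\Delta|u_\e|\le C|u_\e|$. This proves (ii).

If $u\in\cO_\e$ and $\|u^\pm\|_2\le\mu_0$, then testing with $u^\pm$ and using
\eqref{small} we get $\|u^\pm\|_\e\le2\|\nabla I_\e(u)\|_\e=o(1)$. So the
continuous functions $\|u^\pm\|_2$ omit the value $\mu_0$ on the connected set
$\cO_\e$. Since $D(u_\e^0)\to0$, we conclude that $\|u_\e^+\|_2>\mu_0$, and
that $\|u_\e^-\|_2>\mu_0$ if $k\ge1$. If $k=0$, then $\|u_\e^-\|_2<\mu_0$.
Hence $u_\e^-=0$, and $u_\e>0$ by the strong maximum principle.

In each of the three cases there are infinitely many values of $\ell$ with an
admissible pair such that $k\ge1$. By (i) they give distinct solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We must show that $D(u_\e)\to0$. Suppose that $D(u_{\e_n})$ is bounded away
from zero, and let $\sigma>0$ be small. By \eqref{gap} and connectedness there
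are $u_n\in\cO_{\e_n}$ with $D(u_n)=\sigma$. We may assume \eqref{dec}. On the
other hand, $u_n$ is within $2\sigma$ in $L^2$ of a sum
$\sum_i\tau_iw_{i,n}(\cdot-y_{i,n})$ with $|y_{i,n}-y_{j,n}|\ge1/(2\sigma)$.

Take weak limits of translates, along a subsequence. We find that each
$y_{i,n}$ stays at bounded distance from exactly one $x_{j,n}$, and that
$\phi_j$ is within $2\sigma$ of the sum of the ground states attached to it in
this way. Every $\phi_j$ has at least one of them, since $\|\phi_j\|_2>4\mu_0$.
If $m=\ell$, the relation $\sum_jI(\phi_j)=\ell E$ forces all the $\phi_j$ to
be ground states, with the signs $\tau_i$. Then $D(u_n)\to0$, which is false.
So $m<\ell$, and (b) fails. Moreover some $\phi_j$ carries at least two ground
states. Letting $\sigma\to0$, we see that (a) fails too.

If a sequence of solutions splits into positive ground states, its negative
parts tend to zero in $L^2$, so they eventually vanish by \eqref{small}. The
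solutions are then radially decreasing and bounded in $L^2$, and cannot have
two diverging peaks. Thus (a) holds for $k=0$. The last assertion is
Proposition \ref{generic}.
\end{proof}

\appendix

\section{Energy estimates and proof of Proposition \ref{orbit}}

\subsection{One peak}

By \eqref{JT}, the set $\{u\in H^1\setminus\{0\}:I(u)<E\}$ is the disjoint
union of the open sets $A_+$, where $\mathcal P<0$, and $A_-$, where
$\mathcal P>0$. Define the translation invariant Lipschitz function
$$\kappa(u)=\dist_{H^1}(u,A_-)-\dist_{H^1}(u,A_+).$$
Fix $w\in\cS$ and put $w_t=(1+\vartheta t)w(e^{-t}\,\cdot)$ for $|t|\le1$. If
$N\ge3$ we take $\vartheta=0$. Then
$I(w_t)=\frac E2\big(Ne^{(N-2)t}-(N-2)e^{Nt}\big)$, and $\mathcal P(w_t)$ has
the sign of $-t$. If $N=2$, the function $G(s)=\int(\frac12s^2w^2-F(sw))$
satisfies $G(1)=0$ and $G'(1)=-2E$. Hence
$$\mathcal P(w_t)=2e^{2t}G(1+\vartheta t),\qquad
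I(w_t)=E-2E\vartheta t(e^{2t}-1)+O(\vartheta^2t^2),$$
and we take $\vartheta>0$ small. In both cases
\begin{equation}\label{path}
I(w_t)<E\quad\hbox{and}\quad t\,\kappa(w_t)>0\qquad\hbox{for }0<|t|\le1 .
\end{equation}

The next two lemmas take the place of nondegeneracy.

\begin{lemma}\label{kappa}
If $u\ne0$ and $\kappa(u)=0$, then $\|\nabla I(u)\|^2\le C(I(u)-E)$.
\end{lemma}

\begin{proof}
Since $\kappa\ne0$ on $A_\pm$, we have $I(u)\ge E$. Let
$\nu=\|\nabla I(u)\|>0$, $e=-\nabla I(u)/\nu$ and $s=\nu/(2\Lambda)$, where
$\Lambda$ is the Lipschitz constant of $\nabla I$. Then $s\le\|u\|/2$. In the
ball of radius $s$ about $u$ we have $I'(\cdot)e\le-\nu/2$ and
$\|\nabla I\|\le2\nu$.

Suppose that $I(u)<E+\nu s/100$. Then $I(u+se/20)<E$. As $\kappa(u)=0$, there
are $a_\pm\in A_\pm$ with $\|a_\pm-u\|\le s/10$. Consider the polygonal path
with vertices $a_-$, $a_-+se/2$, $a_++se/2$, $a_+$. It avoids $0$, and $I<E$ on
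its first and last sides. On the middle side,
$I\le E+\nu s(\frac1{100}+\frac15-\frac14)<E$. So the path joins $A_-$ to $A_+$
within their union, which is impossible. Hence $I(u)-E\ge\nu^2/(200\Lambda)$.
\end{proof}

\begin{lemma}\label{tail}
There are $\mu_1,c_0>0$ such that, with $\psi(x)=c_0e^{-5|x|/4}$,
$$\|(\psi-u)^+\|_2\le C\|\nabla I(u)\|$$
for all $u\in H^1$ with $u\ge0$ and $\dist_{L^2}(u,\cS)\le\mu_1$. In particular
$w\ge\psi$.
\end{lemma}

\begin{proof}
Let $z=\nabla I(u)$ and $v=u-z=(1-\Delta)^{-1}f(u)$. Since $f$ is bounded and
Lipschitz, $v$ is uniformly close to an element of $\cS$ when $\mu_1$ is small.
So we can choose $c_0$ with $v\ge c_0$ on $B_{20N}$ and $|f(t)|\le t/2$ on
$[0,c_0]$. Outside this ball $\Delta\psi\ge\frac32\psi$. Because $u\ge0$, both
$|u-v^+|$ and $|v-v^+|$ are at most $|z|$. Hence on $\{v<\psi\}$
$$-\Delta v+\tfrac32v=\tfrac12v+f(u)\ge\tfrac12v^++f(v^+)-C|z|\ge-C|z| .$$
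Testing with $(\psi-v)^+$ gives $\|(\psi-v)^+\|\le C\|z\|_2$, and the lemma
follows.
\end{proof}

\subsection{The lower bound}

Let $\theta=\frac12\min_{w'\in\cS}\|w'\|_{L^2(B_1)}$, and take $R$ such that
$\|w'\|_{L^2(|x|>R-1)}<\theta/(4\ell)$ for $w'\in\cS$. Put
$\mu=\frac14\min\{\mu_0,\mu_1,\theta/2\}$. Then fix $R_1$ large, and finally
$L$ large. In this appendix $o(1)$ denotes a quantity which tends to zero
uniformly as $\e\to0$, for fixed $L$.

Let $D_L(u)$ be the $L^2$ distance from $u$ to the set of sums
$\sum_i\tau_iw_i(\cdot-y_i)$ with $w_i\in\cS$ and $|y_i-y_j|\ge L$. Assume
$D_L(u)<2\mu$, and choose such a sum within $2\mu$ of $u$. The function
$x\mapsto(\|u^\pm\|_{L^2(B_1(x))}-\theta)^+$ is supported in the balls
$B_R(y_i)$ with $\tau_i=\pm1$, and it is positive at their centres. Let $b_i$
be its barycentre in $B_R(y_i)$; compare the local centres of mass in
\cite{BT2}. The signed configuration $b=b(u)$ does not depend on the chosen
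sum, it is continuous in $u$, and $|b_i-y_i|\le R$.

Put $s=\min\{d_+(b)/2,\e^{-1/2}\}$ and
$$\varphi(t)=2\arctan\min\Big\{1,\
\frac{(e^{3t/4}-e^{3R_1/4})^+}{e^{3s/4}-e^{3R_1/4}}\Big\},\qquad
u_i=(\tau_iu)^+\cos\varphi(|x-b_i|).$$
The function $\varphi$ vanishes on $[0,R_1]$, equals $\pi/2$ on $[s,\infty)$,
and satisfies
\begin{equation}\label{phi}
0\le\varphi'\le\tfrac34\sin\varphi+Ce^{-3s/4}.
\end{equation}
The pieces $u_i\in H^1$ depend continuously on $u\in H_\e$. They satisfy
$u_iu_j=0$ for $i\ne j$ and $\|u_i-w_i(\cdot-y_i)\|_2\le4\mu$. Moreover the
$L^2$ norm of $u^\pm$ outside the balls $B_{R_1}(b_i)$ with $\tau_i=\pm1$ is at
most $4\mu$.

\begin{lemma}\label{lower}
Let $u\in H_\e$ satisfy $D_L(u)<2\mu$ and
$d_+(b)\ge2\min\{d_-(b),\e^{-1/2}\}$, and let $\e|b_i|\le r$ and
$\kappa(u_i)=0$ for all $i$. Then
\begin{align*}
I_\e(u)\ge{}&\ell E+\frac12\sum_i(V(\e b_i)-1)\|u_i\|_2^2+ce^{-5d_-(b)/4}\\
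&+\frac12\sum_i(I(u_i)-E)+c\Big\|u-\sum_i\tau_iu_i\Big\|_2^2-o(1).
\end{align*}
\end{lemma}

\begin{proof}
We have $I_\e(u)=I_\e(u^+)+I_\e(u^-)$. Let $v=u^+$ and
$\alpha(x)=\min_{i\le h}\varphi(|x-b_i|)$, so that
$v\cos\alpha=\sum_{i\le h}u_i$. Then
$$\|v\|_\e^2=\|v\cos\alpha\|_\e^2+\|v\sin\alpha\|_\e^2
-\int|\nabla\alpha|^2v^2 .$$
By \eqref{phi}, $|\nabla\alpha|^2\le\frac23\sin^2\alpha+Ce^{-3s/2}$. Since
$V(\e x)\ge\frac9{10}$ where $\nabla\alpha\ne0$, the last integral is at most
$\frac34\|v\sin\alpha\|_\e^2+Ce^{-3s/2}$. Also
$|F(v)-F(v\cos\alpha)|\le\fm(v)v^2\sin^2\alpha$. So \eqref{small} gives
$$I_\e(u^+)\ge\sum_{i\le h}I_\e(u_i)+\tfrac1{16}\|v\sin\alpha\|_\e^2
-Ce^{-3s/2},$$
and $v\sin\alpha\ge v-v\cos\alpha$. The same holds for $u^-$, with
$\alpha\equiv\pi/2$ if $k=0$. As $u_i$ is supported in $\overline B_s(b_i)$,
$$I_\e(u_i)=I(u_i)+\tfrac12(V(\e b_i)-1)\|u_i\|_2^2+O(\e^{1/2}).$$

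If $k\ge1$, take $i,j$ of opposite signs with $|b_i-b_j|=d_-(b)$, and write
$\psi_i=\psi(\cdot-y_i)$. Since $u_iu_j=0$,
$$\min\{\psi_i,\psi_j\}\le(\psi_i-u_i)^++(\psi_j-u_j)^+ .$$
Integrate the square over the unit ball about the midpoint of $y_i,y_j$.
Lemmas \ref{tail} and \ref{kappa} give
$\sum_i(I(u_i)-E)\ge ce^{-5d_-(b)/4}$, with $c$ independent of $L$. Finally,
either $s=\e^{-1/2}$ and $e^{-3s/2}=o(1)$, or $s\ge d_-(b)$ and the term
$Ce^{-3s/2}$ is absorbed when $L$ is large.
\end{proof}

\subsection{The upper bound}

Fix $t_1\in(0,1]$, independent of $L$, such that for $|t|\le t_1$
$$\|w_t-w\|_2\le\frac\mu{4\ell},\qquad w_t\ge ce^{-3|x|/2},\qquad
w_t+|\nabla w_t|\le Ce^{-2|x|/3}.$$
We consider configurations $y$ with
\begin{equation}\label{conf}
\e|y_i|\le r/2,\qquad d_+(y)\ge4L,\qquad
d_-(y)\ge\min\{8d_+(y),\e^{-1/2}\}.
\end{equation}
Let $\zeta$ be a smooth cut-off, equal to $1$ on $[0,\frac14]$ and to $0$ on
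$[\frac12,\infty)$. Put $d=\min\{d_-(y),\e^{-1/2}\}$. For
${\bf t}=(t^1,\dots,t^\ell)\in[-t_1,t_1]^\ell$ define
$$a_i(x)=\zeta\Big(\frac{|x-y_i|}{d}\Big)w_{t^i}(x-y_i),\qquad
W(y,{\bf t})=\max_{i\le h}a_i-\max_{i>h}a_i ,$$
where an empty maximum is $0$. The map $W$ is continuous into $H_\e$, and it is
invariant under permutations of indices of the same sign. Its values are
bounded in $H_\e$ and supported in $B_{r/\e}$.

\begin{lemma}\label{upper}
Assume \eqref{conf} and let $u=W(y,{\bf t})$. Then
$$I_\e(u)\le\sum_iI(w_{t^i})+\frac12\sum_i(V(\e y_i)-1)\|a_i\|_2^2
-ce^{-3d_+(y)/2}+o(1).$$
Moreover $D_L(u)<\mu$, $|b_i(u)-y_i|\le R$, and $t^i\kappa(u_i)>0$ whenever
$|t^i|=t_1$.
\end{lemma}

\begin{proof}
The two maxima have disjoint supports, and
$$I_\e(a_i)\le I(w_{t^i})+\tfrac12(V(\e y_i)-1)\|a_i\|_2^2+Ce^{-d/4}+o(1).$$
Let $a_{(1)}\ge\dots\ge a_{(h)}$ be the pointwise rearrangement of
$a_1,\dots,a_h$. The sum of the energies does not change when two functions
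are replaced by their maximum and their minimum. Hence
$$I_\e(a_{(1)})=\sum_{i\le h}I_\e(a_i)-\sum_{j\ge2}I_\e(a_{(j)}).$$
For large $L$ and $j\ge2$ the function $a_{(j)}$ is uniformly small, so
$I_\e(a_{(j)})\ge c\|a_{(j)}\|_2^2$. The same applies to the negative peaks.

If $8d_+>\e^{-1/2}$, then $d=\e^{-1/2}$, and both $e^{-d/4}$ and $e^{-3d_+/2}$
are $o(1)$. Otherwise $d\ge8d_+$. On the unit ball about the midpoint of a
closest pair of equal sign, the second largest function is then at least
$ce^{-3d_+/4}$. We gain $ce^{-3d_+/2}$, which absorbs
$Ce^{-d/4}\le Ce^{-2d_+}$. This proves the inequality.

As $L\to\infty$, with $\e^{-1/2}\ge4L$, both
$\|u-\sum_i\tau_iw_{t^i}(\cdot-y_i)\|_2$ and $\|u_i-w_{t^i}(\cdot-y_i)\|$ tend
to zero uniformly. The remaining assertions follow from the choice of $t_1$
and from \eqref{path}.
\end{proof}

\subsection{Proof of Proposition \ref{orbit}}

Let $\delta$, $g$, $\rho$, $\Sigma$, $\omega$, $\gamma$ be as in (P1)--(P3),
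with $\eta=4L\e$. Let $\cE\to\cC$ be the vector bundle of rank $\ell$ whose
fibre is the space of real functions on the configuration. Regard $\Sigma$ as
a subset of the zero section. With the product of $\omega$ and the Thom class
of $\cE$, it is a barrier in $\cE$. Define
\begin{gather*}
\cW=\{u\in H_\e:\ D_L(u)<\mu,\ \e b_i\in\Omega_\delta,\
|b_i-b_j|>2L\hbox{ for }i\ne j\},\\
\Theta:\cW\to\cE,\quad\Theta(u)=(\e b;\kappa(u_1),\dots,\kappa(u_\ell)),
\qquad Z=\Theta^{-1}(\Sigma).
\end{gather*}
The set $\cW$ is open and $\Theta$ is continuous.

\smallskip\noindent{\it Step 1.} There is $\delta_1>0$, independent of $g$ and
$\e$, such that
\begin{equation}\label{onZ}
I_\e\ge\ell E-Cg-o(1)\ \hbox{ on }Z,\qquad
I_\e\ge\ell E+2\delta_1-Cg-o(1)\ \hbox{ on }\overline Z\setminus\cW .
\end{equation}
Indeed, by (P1), Lemma \ref{lower} applies on $\overline Z$ for small $\e$, and
it gives the first bound. At a point of $\overline Z\setminus\cW$, (P1) shows
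that either $V(\e b_i)=1+\delta$ for some $i$, or $d_-(b)=2L$, or
$D_L(u)=\mu$. In the first two cases the second bound is immediate. In the
third it suffices to show that
$\sum_i(I(u_i)-E)+\|u-\sum_i\tau_iu_i\|_2$ is bounded away from zero.

Suppose that this quantity tends to zero along a sequence. By Lemma
\ref{kappa}, each $u_i$ is a Palais--Smale sequence for $I$ at the level $E$.
It is bounded in $L^2$, and therefore in $H^1$. Its profile decomposition (as
in Lemma \ref{split} below) consists of a single ground state, because $E$ is
the least energy. So $u_i-w_i'(\cdot-y_i')\to0$ with $w_i'\in\cS$. Since
$\|u_i-w_i(\cdot-y_i)\|_2\le4\mu$, we have $|y_i'-y_i|\le R$, and thus
$|y_i'-y_j'|\ge2L-4R\ge L$. Hence $D_L(u)\to0$, a contradiction.

\smallskip\noindent{\it Step 2.} Let $\widehat K$ be the bundle of cubes
$[-t_1,t_1]^\ell$ in $\gamma^*\cE$. Let $\widehat K_0$ consist of its points
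which lie over $K_0$ or have some $|t^i|=t_1$. Put
$\widehat\gamma(\xi,{\bf t})=W(\gamma(\xi)/\e,{\bf t})$. By (P2), condition
\eqref{conf} holds for small $\e$. Lemma \ref{upper} shows that
$\widehat\gamma$ takes values in $\cW$. Together with \eqref{path} it gives,
after decreasing $\delta_1$,
\begin{equation}\label{onK}
I_\e\circ\widehat\gamma\le\ell E+Cg+o(1)\ \hbox{ on }\widehat K,\qquad
I_\e\circ\widehat\gamma\le\ell E-2\delta_1+Cg+o(1)\ \hbox{ on }\widehat K_0 .
\end{equation}
Join $\Theta\circ\widehat\gamma$ to the map
$(\xi,{\bf t})\mapsto(\gamma(\xi),{\bf t})$ by the linear homotopy, which moves
each point by at most $R\e$. This homotopy keeps $\widehat K_0$ away from
$\Sigma$:
\begin{itemize}
\item if $|t^i|=t_1$, the $i$-th fibre coordinate keeps its sign;
\item if $V(P_i)\le1-\delta$, this value stays below $1-g$;
\item if $d_+=4L\e$, then $d_+\le5L\e$ and $d_-\ge31L\e$ throughout, which is
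incompatible with (P1).
\end{itemize}
By the Thom isomorphism and (P3),
$(\Theta\circ\widehat\gamma)\cdot\Sigma=\gamma\cdot\Sigma=1$.

\smallskip\noindent{\it Step 3.} Take $g$ with $Cg<\delta_1/2$, and then $\e$
small. Let $X=\{I_\e<\ell E+\delta_1\}$. By \eqref{onZ}, $Z\cap X$ is closed in
$X$, and it lies in the open set $\cW$. By excision, the class pulled back by
$\Theta$ makes $Z\cap X$ a barrier in $X$. Its intersection number with
$\widehat\gamma$ is $1$. By \eqref{onZ} and \eqref{onK}, the homotopy
$\Phi_t\circ\widehat\gamma$ stays in $X$ and keeps $\widehat K_0$ away from
$Z$. So $\Phi_t\circ\widehat\gamma$ meets $Z$ for every $t\ge0$.

The compact sets
$\{u\in\widehat\gamma(\widehat K):I_\e(\Phi_tu)\ge\inf_ZI_\e\}$ are thus
nonempty, and they decrease in $t$. Let $u_\e^0=W(y,{\bf t})$ belong to all of
them. Then $|I_\e(\Phi_tu_\e^0)-\ell E|\le Cg+o(1)$ for all $t\ge0$. We now let
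$g=g(\e)$ tend to zero slowly enough. This gives the second limit in
\eqref{gap}. Lemma \ref{upper} and \eqref{path} then force ${\bf t}\to0$ and
$d_+(y)\to\infty$. By \eqref{conf}, also $d_-(y)\to\infty$. Hence
$D(u_\e^0)\to0$.\qed

\section{Confinement of the gradient flow}

\begin{lemma}\label{split}
Let $\e=\e_n\to0$, and let $u_n\in H_\e$ satisfy
$$\|u_n\|_\e\le C,\qquad\|\nabla I_\e(u_n)\|_\e\to0,\qquad
\|u_n\|_{L^2(|x|>2r/\e)}\le\mu_0 .$$
Then the contribution of $\{|x|>3r/\e\}$ to $\|u_n\|_\e$ tends to zero. Along a
subsequence \eqref{dec} holds, where $m\ge0$,
$\e x_{j,n}\to Q_j\in\overline B_{2r}$, and $\phi_j\ne0$ solves
$-\Delta\phi+V(Q_j)\phi=f(\phi)$. If in addition
$\|\nabla I_\e(u_n)\|_\e=o(\e)$, then $Q_j=0$ for all $j$.
\end{lemma}

\begin{proof}
Let $\chi$ vanish on $B_{2r/\e}$, equal $1$ outside $B_{3r/\e}$ and satisfy
$|\nabla\chi|\le C\e$. Testing with $\chi^2u_n$ and using \eqref{small}, we
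obtain $\|\chi u_n\|_\e\to0$.

We now extract profiles in the usual way. As long as the remainder does not
tend to zero in $L^2(B_1(x))$ uniformly in $x$, a translate of $u_n$ has a new
nonzero weak limit. This limit solves the equation with a constant potential
$V(Q)$, $|Q|\le3r$. Its $L^2$ norm exceeds $4\mu_0$. Hence $|Q|\le2r$, and the
process stops after finitely many steps. By Lions' lemma the last remainder
$z_n$ tends to zero in $L^{4N/(2N-1)}$. Test the equations of $u_n$ and of the
profiles with $(1-\chi)z_n$, and use $\fm(t)\le\sigma+C_\sigma|t|^{1/N}$. This
gives $\|z_n\|\to0$.

For the last assertion put $v_n=u_n-\nabla I_\e(u_n)$. Then
$v_n\in H^2_{\rm loc}$, and
$$-\Delta v_n+V(\e x)v_n=f(u_n)=f(v_n)+e_n,\qquad\|e_n\|_2=o(\e).$$
Let $\zeta\in C_c^\infty(B_{3r})$ equal $1$ near $Q_j$ and vanish near all
$Q_i\ne Q_j$. Multiply the equation by $\zeta(\e x)\nabla v_n$ and integrate by
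parts:
$$\frac\e2\int(\zeta\nabla V)(\e x)\,v_n^2
=O(\e)\int_{\{\nabla\zeta(\e x)\ne0\}}\big(|\nabla v_n|^2+v_n^2\big)+o(\e).$$
By \eqref{dec} the right-hand side is $o(\e)$. Therefore
$\nabla V(Q_j)\sum_{Q_i=Q_j}\|\phi_i\|_2^2=0$, and so $Q_j=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{confine}]
Let $\Lambda$ be the Lipschitz constant of $\nabla I_\e$. Then
$\|\nabla I_\e(\Phi_tu)\|_\e\ge e^{-\Lambda t}\|\nabla I_\e(u)\|_\e$, so the
orbit of $u$ loses at least the energy $\|\nabla I_\e(u)\|_\e^2/(2\Lambda)$. By
\eqref{gap}, the gradient tends to zero uniformly on $\cO_\e$.

Let $M$ be large. Follow the orbit of $u_\e^0$ up to the first time
$T_\e\le\infty$ at which $\|u\|_\e=M$ or $\|u\|_{L^2(|x|>2r/\e)}=\mu_0$. Let
$\cO'_\e$ be the closure of this arc. Lemma \ref{split} applies to every
sequence $u_n\in\cO'_{\e_n}$, and $\sum_j\|\nabla\phi_j\|_2^2=N\ell E$. So
$m\ge1$, and by Lemma \ref{bound} $\limsup\|u_n\|_{\e_n}$ is bounded
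independently of $M$. Thus we can fix $M$ so that the value $\|u\|_\e=M$ is not
reached when $\e$ is small.

We locate the outermost peak by
$$\varrho(u)=\sup\{s\in\R:\|u\|_{L^2(|x|>s)}\ge\mu_0\}.$$
Since $\|\phi_j\|_2>4\mu_0$, along a sequence satisfying \eqref{dec} we have
$\varrho(u_n)=\max_j|x_{j,n}|+O(1)$, and there is $R'$ such that
$\|u_n\|_{L^2(|x|>\varrho(u_n)-R')}\ge3\mu_0$ for large $n$. Arguing by
contradiction, we see that a single $R'$ serves for all small $\e$ and all
$u\in\cO'_\e$. Consequently
\begin{equation}\label{step}
|\varrho(u)-\varrho(u')|\le R'\qquad
\hbox{if }u,u'\in\cO'_\e\hbox{ and }\|u-u'\|_2\le\mu_0 .
\end{equation}

We claim that the oscillation of $\e\varrho$ on $\cO'_\e$ tends to zero.
Otherwise, along a sequence, $\e\varrho$ crosses a fixed interval
$[a,a']\subset(0,2r)$ with $a<a'$. Cut the arc into pieces of a fixed small
length. By \eqref{step}, at least $c/\e$ of these pieces lie in
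$\{a\le\e\varrho\le a'\}$. The integral of $\|\nabla I_\e\|_\e$ with respect to
arc length is the loss of energy, which is $o(1)$. So one of the pieces
contains a point where $\|\nabla I_\e\|_\e=o(\e)$. By Lemma \ref{split},
$\e\varrho\to0$ at such points. This contradiction proves the claim.

Since $\e\varrho(u_\e^0)\le r$, while $\e\varrho\ge2r$ at the time $T_\e$ if
this is finite, we get $T_\e=\infty$ and $\cO_\e'=\cO_\e$ for small $\e$. Fix
such an $\e$. The orbit contains a bounded Palais--Smale sequence $u^n$, and we
may assume that it converges weakly to some $u_\e$. Then
$$\|u^n-u_\e\|_\e^2=\int(f(u^n)-f(u_\e))(u^n-u_\e)+o(1)
\le\tfrac1{16}\|u^n-u_\e\|_\e^2+o(1)$$
as $n\to\infty$. Here we used Rellich's theorem in $B_{2r/\e}$, and
\eqref{small} with $v=|u^n|+|u_\e|$ outside this ball. So $u_\e$ belongs to
$\cO_\e$ and is a critical point. By Lemma \ref{split}, $\e\varrho(u_\e)\to0$.
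By the claim, $\e\varrho\to0$ uniformly on $\cO_\e$. Hence all the points $Q_j$
vanish, for every sequence $u_n\in\cO_{\e_n}$.
\end{proof}

\section{Generic nonlinearities}

\begin{proposition}\label{generic}
Let $f_0\in C^\infty(\R)$ satisfy (f1)--(f3), and let $s>0$. Let $\mathcal G$
be the Fr\'echet space of odd $C^\infty$ functions $g$ supported in $[-s,s]$
with $g'(0)=0$. Let $\mathcal G_0$ be the open neighbourhood of $0$ where
$f_0+g$ satisfies (f3). For $g$ in a residual subset of $\mathcal G_0$, the
function $f=f_0+g$ satisfies {\rm(b)} for every $\ell$.
\end{proposition}

\begin{proof}
Fix $\ell\ge2$ and $\lambda\in(0,1)$ with $\lambda^{2N}\ell>\ell-1$. Let
$\mathcal A_n$ be the set of $g\in\mathcal G_0$ for which \eqref{lim} has
solutions $\phi_0,\dots,\phi_{\ell-1}$, some possibly zero, with
\begin{equation}\label{An}
|\phi_j|\le ne^{-\lambda|x|},\qquad\phi_0\ge\frac1ne^{-|x|/\lambda},\qquad
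\sum_{j=1}^{\ell-1}I(\phi_j)=\ell I(\phi_0).
\end{equation}
By the comparison principle every solution satisfies the first bound for some
$n$, and every positive solution satisfies the second. So (b) holds outside
$\bigcup_n\mathcal A_n$. Each $\mathcal A_n$ is closed, by elliptic estimates.
It remains to show that its interior is empty.

Let $G$ be even and smooth, with $0\le G\le1$, $G=0$ on
$[-\vartheta,\vartheta]$ and $G=1$ outside $[-2\vartheta,2\vartheta]$. The
bounds in \eqref{An} give
$$\int G(\phi_j)\le|B_1|\Big(\frac1\lambda\log\frac n\vartheta\Big)^N,\qquad
\int G(\phi_0)\ge|B_1|\Big(\lambda\log\frac1{2n\vartheta}\Big)^N .$$
For small $\vartheta$ we thus have $G'\in\mathcal G$ and
$\ell\int G(\phi_0)>\sum_{j\ge1}\int G(\phi_j)$.

Fix $g\in\mathcal G_0$. Let $I^t$ be the energy for $f_0+g+tG'$, where $t$
ranges in a small closed interval about $0$, and put
$J(\phi_0,\dots,\phi_{\ell-1},t)=\sum_{j\ge1}I^t(\phi_j)-\ell I^t(\phi_0)$. We
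work in the space $H^1\cap C_0(\R^N)$. There the map
$\phi\mapsto\phi-(1-\Delta)^{-1}f(\phi)$ is smooth, and its derivative is a
compact perturbation of the identity, symmetric for the $H^1$ product. The
tuples of solutions satisfying \eqref{An}, together with their values of $t$,
form a compact set. On this set $J$ and its derivatives in the $\phi_j$ vanish,
while $\partial_tJ>0$.

Near each of these points the implicit function theorem reduces $J$ to a smooth
function $j(\xi,t)$, with $\xi$ in the finite dimensional kernel of the Hessian
and $\partial_tj>0$. The set $\{j=0\}$ is then a smooth graph $t=T(\xi)$, and
our tuples correspond to critical points of $T$. By Sard's theorem the
corresponding values of $t$ form a null set. Hence
$g+tG'\notin\mathcal A_n$ for almost every small $t$.
\end{proof}

\end{document}
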